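\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\MM{\mathcal M_+}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Iterated kernel operators]{A short proof of weighted inequalities for iterated kernel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D15, 46E30, 47B38}
\keywords{Weighted inequality, regular kernel, supremum operator}

\begin{abstract}
We give a short proof of the theorem of Gogatishvili, Pick and \"Unver which reduces the inequality
\begin{equation*}
 \bigg(\int\Big[\sup_{y\le x}U(y,x)\int_{-\infty}^y f\Big]^q w(x)\,dx\bigg)^{\frac1q}
 \le C\bigg(\int f^pv\bigg)^{\frac1p},
\end{equation*}
where $U$ is a regular kernel, to either of two inequalities on a weighted $L^1$ space. All three operators are compared pointwise with finite maxima of multiples of the functions $U(y,\cdot)$. The same argument covers sequences, including the range $0<p\le1$, and the constants of equivalence do not depend on $q$. As a complement, we derive the conditions on the weights directly.
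\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an operator composed of an integral, a kernel and a \textit{supremum}. It acts on functions on the line or on two-sided sequences, and we treat the two cases together.

Operators involving suprema arise in the sharp rearrangement estimate for the fractional maximal function~\cite{CKOP}. Their weighted inequalities were studied in~\cite{GOP} and, for sequences, in~\cite{GKOP}. The theory of integral operators with kernels is older. Boundedness criteria were found by Mart\'{\i}n-Reyes and Sawyer~\cite{MRS}, Bloom and Kerman~\cite{BK}, Oinarov~\cite{Oin} and Stepanov~\cite{Step}. When the target exponent is less than one, Lai~\cite{Lai} gave conditions in terms of partitions, and K\v repela~\cite{Kre} gave explicit integral conditions.

Let $X$ be either $\R$ with Lebesgue measure or $\Z$ with counting measure. A function $U(y,x)\in[0,\infty)$, defined for $y\le x$ in $X$, is a \textit{regular kernel} with constant $\theta\ge1$ if it is nonincreasing in $y$, nondecreasing in $x$, and
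\begin{equation*}
 U(y,x)\le\theta\big(U(y,z)+U(z,x)\big)\quad\text{whenever $y\le z\le x$}.
\end{equation*}
We put $U(y,x)=0$ for $y>x$, which preserves both monotonicity properties. For $0<p<\infty$, the kernel $U^p$ is regular with constant $(2\theta)^p$. The operators in question are
\begin{equation*}
 S_Uf(x)=\sup_{y\le x}U(y,x)\int_{-\infty}^yf
 \qquad\text{and}\qquad
 H_Uf(x)=\int_{-\infty}^xU(y,x)f(y)\,dy.
\end{equation*}
For $f\ge0$, both functions are nondecreasing, and $S_Uf\le H_Uf$.

Gogatishvili, Pick and \"Unver~\cite[Theorem~3.8]{GPU} proved that the boundedness of $S_U$ from $L^p(v)$ to $L^q(w)$ is equivalent to that of $H_{U^p}$, and to that of $S_{U^p}$, from a certain weighted $L^1$ space to $L^{q/p}(w)$. They discretize $w$ and decompose each of the three norms, using a chain estimate for regular kernels and summation lemmas for geometric sequences. The pieces are then compared by means of local Hardy inequalities and a scaling theorem, which rests on the known characterizations of the weighted Hardy inequality. For sequences they use transfer theorems if $p\ge1$, and a second discretization if $p\le1$.

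Our proof of this theorem needs none of these tools. We show that each of the three inequalities is equivalent to the same inequality for the functions $\max_jb_jU(y_j,\cdot)$. The estimates are pointwise, so $q$ and $w$ play no part in them. Only H\"older's inequality, its converse and monotone convergence are taken for granted.

Several ingredients have earlier sources. Cutting the line where the image of $f$ grows by a fixed factor, and then absorbing a term (Lemmas~\ref{L:select} and~\ref{L:H}), is a classical device for Hardy-type operators; compare~\cite{MRS,Oin,Step,Lai}. The mass of a block is moved to a single point in~\cite[Lemma~3.4]{GKOP} and~\cite[Theorem~4.4]{GPU}, where the blocks are determined by $w$. The passage to a monotone weight is in the spirit of Sinnamon~\cite{Sin}. Our inequality for maxima is related to Lai's conditions, and inequalities of this form are familiar from factorization theory~\cite{Pis}. Elementary changes of exponent in Hardy's inequality, with a general functional on the left, appear in~\cite{GP}. The contribution here is the pointwise comparison of all three operators with the same maxima.

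Section~\ref{S:2} states the equivalence theorems, and Section~\ref{S:3} the resulting conditions on the weights. They are proved in Sections~\ref{S:4} and~\ref{S:5}, respectively. The main theorem requires only Sections~\ref{S:2} and~\ref{S:4}.

We write $\MM$ for the set of measurable functions $X\to[0,\infty]$. A \textit{weight} is any element of $\MM$. The symbol $\int_a^b$ means integration over $(a,b]\cap X$. We use the conventions $0\cdot\infty=0$, $1/0=\infty$, $1/\infty=0$ and $\max\emptyset=0$, and put $p'=p/(p-1)$. For a weight $w$,
\begin{equation*}
 \|h\|=\Big(\int h^qw\Big)^{\frac1q}\quad\text{if $0<q<\infty$},
 \qquad \|h\|=\esssup hw\quad\text{if $q=\infty$}.
\end{equation*}
The best constant in an inequality is the infimum of the admissible constants in $(0,\infty)$, and is $\infty$ if there are none. The constants implicit in $\lesssim$ and $\approx$ depend only on $p$, $q$ and $\theta$.

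\section{Equivalence theorems for operators with kernels}\label{S:2}

Given a weight $v$, define
\begin{equation}\label{E:sigma}
 \sigma(y)=\Big(\int_{-\infty}^yv^{1-p'}\Big)^{\frac1{p'}}\quad\text{if $p>1$},
 \qquad
 \sigma(y)=\esssup_{t\le y}v(t)^{-\frac1p}\quad\text{if $p\le1$}.
\end{equation}
The following is the main theorem.

\begin{theorem}\label{T:main}
Let $0<p<\infty$, with $p\ge1$ if $X=\R$, and let $0<q\le\infty$. Let $v,w$ be weights and let $U$ be a regular kernel with constant $\theta$. The following statements are equivalent.

\textup{(i)} There is a constant $C_1$ such that, for all $f\in\MM$,
\begin{equation*}
 \|S_Uf\|\le C_1\Big(\int f^pv\Big)^{\frac1p}.
\end{equation*}

\textup{(ii)} There is a constant $C_2$ such that, for all $f\in\MM$,
\begin{equation*}
 \big\|(H_{U^p}f)^{\frac1p}\big\|^p\le C_2\int f\sigma^{-p}.
\end{equation*}

\textup{(iii)} There is a constant $C_3$ such that, for all $f\in\MM$,
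\begin{equation*}
 \big\|(S_{U^p}f)^{\frac1p}\big\|^p\le C_3\int f\sigma^{-p}.
\end{equation*}

\textup{(iv)} There is a constant $M$ such that, for all finite families of points $y_j\in X$ and numbers $b_j>0$,
\begin{equation}\label{E:test}
 \Big\|\max_jb_jU(y_j,\cdot)\Big\|\le M\Big(\sum_jb_j^p\sigma(y_j)^{-p}\Big)^{\frac1p}.
\end{equation}

With $c=40(2\theta)^{2p}$, the best constants satisfy
\begin{equation*}
 M\le C_1\le4M\qquad\text{and}\qquad M^p\le C_3\le C_2\le cM^p.
\end{equation*}
\end{theorem}

For $X=\R$ and $q<\infty$, the relation $C_1\approx C_2^{1/p}\approx C_3^{1/p}$ is~\cite[Theorem~3.8]{GPU}. That theorem also assumes $\int_x^\infty w<\infty$, which we do not need. It is stated with essential suprema, which define the same operators (see Section~\ref{S:4}). For $X=\Z$ and $p\ge1$ we obtain~\cite[Theorem~3.10]{GPU}, where the exponent $-1/p$ on the right-hand sides should read $1/p$.

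For sequences and $p\le1$, the same constant governs a whole range of operators.

\begin{theorem}\label{T:small}
In the setting of Theorem~\ref{T:main}, let $X=\Z$ and $0<p\le1$. Suppose that a map $T\colon\MM\to\MM$ satisfies
\begin{equation*}
 \sup_{i\le n}U(i,n)f(i)\le Tf(n)\le\Big(\sum_{i\le n}U(i,n)^pf(i)^p\Big)^{\frac1p}
\end{equation*}
for all $f$ and $n$. Then the best constant in $\|Tf\|\le C(\sum_nf(n)^pv(n))^{1/p}$ satisfies $M\le C\le c^{1/p}M$.
\end{theorem}

This applies to $S_U$, to $H_U$ and to the other four operators in~\cite[Theorem~3.1]{GPU}, and it contains~\cite[Theorem~2.3]{GPU}. As in the proofs given there, the constants of equivalence involve $\theta$. The dual statements follow by the reflection $x\mapsto-x$.

\section{Conditions on the weights}\label{S:3}

Inequality~\eqref{E:test} makes sense for any nondecreasing $\sigma\colon X\to[0,\infty]$. We denote its best constant by $M(U,\sigma)$, and put $W(x)=\int_{[x,\infty)}w$.

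\begin{theorem}\label{T:weights}
Let $0<p<\infty$, let $w$ be a weight, $U$ a regular kernel, and $\sigma\colon X\to[0,\infty]$ a nondecreasing function.

\textup{(i)} If $p\le q\le\infty$, then $M(U,\sigma)=\sup_y\sigma(y)\|U(y,\cdot)\|$.

\textup{(ii)} If $0<q<p$ and $r=pq/(p-q)$, then $M(U,\sigma)^r\approx A_1+A_2$, where
\begin{align*}
 A_1&=\int W(x)^{\frac rp}\,w(x)\sup_{y\le x}U(y,x)^r\sigma(y)^r\,dx,\\
 A_2&=\int\Big(\int_{[x,\infty)}U(x,t)^qw(t)\,dt\Big)^{\frac rp}w(x)\sup_{y\le x}U(y,x)^q\sigma(y)^r\,dx.
\end{align*}
\end{theorem}

With $\sigma$ from~\eqref{E:sigma}, this characterizes every inequality of Section~\ref{S:2}. The conditions in (ii) have the form found by K\v repela~\cite{Kre}, whose theorem is quoted for this purpose in~\cite{GPU}. They correspond to~\cite[Theorems~2.6, 3.9 and~3.11]{GPU}, up to misprints in the arXiv version; in particular, some powers of $v$ and $\sigma$ printed there do not scale correctly in $v$.

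For $p>1$, the operator $H_U$ needs one more condition of the same kind. Let $\mathbf 1$ be the kernel equal to $1$ for $y\le x$.

\begin{theorem}\label{T:hardy}
In the setting of Theorem~\ref{T:main}, let $1<p<\infty$ and
\begin{equation*}
 \kappa(x)=\Big(\int_{-\infty}^xU(y,x)^{p'}v(y)^{1-p'}\,dy\Big)^{\frac1{p'}}.
\end{equation*}
Then the best constant in $\|H_Uf\|\le C(\int f^pv)^{1/p}$ satisfies $C\approx M(U,\sigma)+M(\mathbf 1,\kappa)$.
\end{theorem}

Since $U(y,x)\sigma(y)\le\kappa(x)$, the last two theorems recover Oinarov's criterion for $p\le q$ and K\v repela's for $q<p$, together with their discrete forms~\cite[Theorem~2.2(vii),~(ix)]{GPU}. Finally, if $p=\infty$ and the right-hand side is $\esssup fv$, monotonicity shows that the best constants for $S_U$ and $H_U$ are $\|S_U(1/v)\|$ and $\|H_U(1/v)\|$.

\section{Proofs of the results of Section~\ref{S:2}}\label{S:4}

Put $u=\sigma^{-p}$. Then
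\begin{equation}\label{E:u}
 u(y)=\inf\Big\{\int f^pv:\ f\in\MM,\ \int_{-\infty}^yf\ge1\Big\}.
\end{equation}
For $p\ge1$ this is H\"older's inequality and its converse. For $X=\Z$ and $p<1$, use $(\sum f)^p\le\sum f^p$ and test with unit masses.

\textit{Formula~\eqref{E:u} remains true when $(p,v)$ is replaced by $(1,u)$.} Indeed, $u$ is nonincreasing, so $\int fu\ge u(y)$ for each admissible $f$. For the converse, take $f=\chi_{\{y\}}$ on $\Z$. On $\R$, take $f=\varepsilon^{-1}\chi_{(y-\varepsilon,y]}$ and note that $\sigma$ is left-continuous.

Throughout, $F(y)=\int_{-\infty}^yf$. On $\R$, the function $F$ is left-continuous, and $U(t,x)F(t)\ge U(y,x)F(z)$ for $z<t<y$. Hence the supremum defining $S_Uf$ equals both the essential supremum and the supremum over rational $y$.

For a nondecreasing $G\colon X\to[0,\infty)$ and a finite set $P\subset X$, put
\begin{equation*}
 G_P(x)=\max\{G(t):\ t\in P,\ t\le x\}.
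\end{equation*}
If $P$ increases to $X\cap\Q$, then $G_P$ increases to $G$ almost everywhere.

\begin{lemma}\label{L:select}
Let $G$ and $P$ be as above and let $D>1$. Put $x_0=-\infty$ and $G(x_0)=0$. There are points $x_1<\dots<x_n$ in $P$, where $n\ge0$, such that
\begin{equation*}
 G(x_k)>DG(x_{k-1})\quad(1\le k\le n)
 \qquad\text{and}\qquad
 G_P\le D\max_kG(x_k)\chi_{[x_k,\infty)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $x_k$ be the first point of $P$ at which $G>DG(x_{k-1})$, and stop when there is none.
\end{proof}

In the next two lemmas, $P$ is finite and $f\in\MM$ is bounded and has bounded support. Thus $F$ and $H_Uf$ are finite.

\begin{lemma}\label{L:S}
Assume~\eqref{E:u}. There are finitely many points $y_j\in X$ and numbers $b_j>0$ such that
\begin{equation*}
 \max_{y\in P}F(y)U(y,\cdot)\le\max_jb_jU(y_j,\cdot)
 \qquad\text{and}\qquad
 \sum_jb_j^pu(y_j)\le4^p\int f^pv.
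\end{equation*}
\end{lemma}

\begin{proof}
Let $y_j$ be the points given by Lemma~\ref{L:select} for $G=F$ and $D=2$, and put $b_j=2F(y_j)$. If $y\in P$ and $F(y)>0$, then $y_j\le y$ and $F(y)\le b_j$ for some $j$. This gives the first inequality. Since $F(y_j)>2F(y_{j-1})$, we have $b_j\le4\int_{y_{j-1}}^{y_j}f$. So~\eqref{E:u}, applied to $4b_j^{-1}f\chi_{(y_{j-1},y_j]}$, gives $b_j^pu(y_j)\le4^p\int_{y_{j-1}}^{y_j}f^pv$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{L:H}
Let $K$ be a regular kernel with constant $\vartheta$. There are points $x_1<\dots<x_n$ in $P$ such that
\begin{equation*}
 (H_Kf)_P\le4\vartheta^2\max_k(\gamma_k+\delta_k)\chi_{[x_k,\infty)},
\end{equation*}
where $x_0=-\infty$, $\delta_1=0$, and
\begin{equation*}
 \gamma_k=\int_{x_{k-1}}^{x_k}K(y,x_k)f(y)\,dy\quad(k\ge1),
 \qquad
 \delta_k=K(x_{k-1},x_k)F(x_{k-1})\quad(k\ge2).
\end{equation*}
\end{lemma}

\begin{proof}
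Apply Lemma~\ref{L:select} to $G=H_Kf$ with $D=2\vartheta$. Splitting the integral $G(x_k)$ at $x_{k-1}$ and using regularity on the left part, we get
\begin{equation*}
 G(x_k)\le\gamma_k+\vartheta\delta_k+\vartheta G(x_{k-1})\le\gamma_k+\vartheta\delta_k+\tfrac12G(x_k).
\end{equation*}
Hence $G(x_k)\le2\vartheta(\gamma_k+\delta_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\textit{The lower bounds.} Given $b_j$, $y_j$ and $\varepsilon>0$, use~\eqref{E:u} to choose $f_j$ with $\int_{-\infty}^{y_j}f_j\ge1$ and $\int f_j^pv\le u(y_j)+\varepsilon$. The function $f=\max_jb_jf_j$ satisfies
\begin{equation*}
 S_Uf\ge\max_jb_jU(y_j,\cdot)
 \qquad\text{and}\qquad
 \int f^pv\le\sum_jb_j^p\big(u(y_j)+\varepsilon\big).
\end{equation*}
Thus $M\le C_1$. The same construction, with $(1,u,U^p,b_j^p)$ in place of $(p,v,U,b_j)$, gives $M^p\le C_3$. Also $C_3\le C_2$, because $S_{U^p}f\le H_{U^p}f$.

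For the two upper bounds we may assume, by monotone convergence, that $f$ is bounded and has bounded support. Fix a finite set $P\subset X$.

\textit{The bound $C_1\le4M$.} By Lemma~\ref{L:S} and~\eqref{E:test},
\begin{equation*}
 \Big\|\max_{y\in P}F(y)U(y,\cdot)\Big\|\le4M\Big(\int f^pv\Big)^{\frac1p}.
\end{equation*}
Let $P$ increase to $X\cap\Q$.

\textit{The bound $C_2\le cM^p$.} Put $K=U^p$ and $\vartheta=(2\theta)^p$, and take $x_k,\gamma_k,\delta_k$ from Lemma~\ref{L:H}. Apply Lemma~\ref{L:S} with $(1,u,K)$ in place of $(p,v,U)$. Since $x_{k-1}\in P$ for $k\ge2$, it gives $b_j,y_j$ such that
\begin{equation}\label{E:delta}
 \delta_k\le\max_jb_jK(y_j,x_k)\quad\text{for all $k$},
 \qquad
 \sum_jb_ju(y_j)\le4\int fu.
\end{equation}
If $\gamma_k>0$, then $\gamma_k^{-1}K(y,x_k)f(y)\,dy$ is a probability measure on the set of $y\in(x_{k-1},x_k]$ with $K(y,x_k)>0$. Choose a point $z_k$ of this set at which $u/K(\cdot,x_k)$ does not exceed its mean, and put $a_k=\gamma_k/K(z_k,x_k)$. Then
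\begin{equation}\label{E:gamma}
 \gamma_k=a_kK(z_k,x_k),
 \qquad
 a_ku(z_k)\le\int_{x_{k-1}}^{x_k}fu.
\end{equation}
Let $\Psi$ be the maximum of all the functions $b_jK(y_j,\cdot)$ and $a_kK(z_k,\cdot)$. It is nondecreasing, and $\gamma_k+\delta_k\le2\Psi(x_k)$ for all $k$. Lemma~\ref{L:H} therefore gives $(H_Kf)_P\le8\vartheta^2\Psi$. Applying~\eqref{E:test} to $\Psi^{1/p}$, and then~\eqref{E:delta} and~\eqref{E:gamma}, we obtain
\begin{equation*}
 \big\|(H_Kf)_P^{1/p}\big\|^p
 \le8\vartheta^2M^p\Big(\sum_jb_ju(y_j)+\sum_ka_ku(z_k)\Big)
 \le40\vartheta^2M^p\int fu.
\end{equation*}
Letting $P$ increase to $X\cap\Q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:small}]
Here $u(n)=\inf_{i\le n}v(i)\le v(n)$. So Theorem~\ref{T:main}(ii), applied to $f^p$, gives $C^p\le cM^p$. Conversely, given $b_j$, $y_j$ and $\varepsilon>0$, choose $i_j\le y_j$ with $v(i_j)\le u(y_j)+\varepsilon$. For $f=\max_jb_j\chi_{\{i_j\}}$ we have $Tf\ge\max_jb_jU(y_j,\cdot)$ and $\sum f^pv\le\sum_jb_j^p(u(y_j)+\varepsilon)$. Hence $M\le C$.
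\end{proof}

\section{Proofs of the results of Section~\ref{S:3}}\label{S:5}

\begin{proof}[Proof of Theorem~\ref{T:weights}]
Write $M=M(U,\sigma)$. In (i), the lower bound comes from families with one member. The upper bound follows from $\|\max_jh_j\|^p\le\sum_j\|h_j\|^p$, which holds for $p\le q$.

For (ii), put $V=U^q$, $s=\sigma^q$ and $\alpha=r/q$. Then $\alpha$ is conjugate to $p/q$, and $\alpha-1=r/p$. Define
\begin{equation*}
 R(y,x)=\int_{[x,\infty)}V(y,t)w(t)\,dt,
 \qquad
 A=\int w(x)\sup_{y\le x}s(y)^\alpha V(y,x)R(y,x)^{\alpha-1}\,dx.
\end{equation*}
The supremum is measurable, since $y$ may be restricted to the rationals and the jumps of $s$. For $y\le x\le t$ we have $V(y,t)\approx V(y,x)+V(x,t)$, and so $A\approx A_1+A_2$. We show that $M^r\approx A$.

\textit{The bound $M^r\le\alpha A$.} Assume $A<\infty$. For every $g\in\MM$,
\begin{equation}\label{E:power}
 \Big(\int g\Big)^\alpha\le\alpha\int g(x)\Big(\int_{[x,\infty)}g\Big)^{\alpha-1}dx.
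\end{equation}
After truncating $g$, this follows from the fundamental theorem of calculus on $\R$, and from the mean value theorem on $\Z$. Take $b_j,y_j$ for which the sum in~\eqref{E:test} is finite. Partition $X$ into measurable sets $X_j$ such that the $j$th term of the maximum is largest on $X_j$, and put $d_j=\int_{X_j}V(y_j,\cdot)w$. By~\eqref{E:power}, $\sum_j(s(y_j)d_j)^\alpha\le\alpha A$. In particular, $d_j=0$ if $s(y_j)=\infty$. H\"older's inequality now gives
\begin{equation*}
 \Big\|\max_jb_jU(y_j,\cdot)\Big\|^q=\sum_jb_j^qd_j
 \le(\alpha A)^{\frac1\alpha}\Big(\sum_jb_j^p\sigma(y_j)^{-p}\Big)^{\frac qp}.
\end{equation*}

\textit{The bound $A\lesssim M^r$.} The constant $M$ increases with $\sigma$ and $w$. By monotone convergence and homogeneity, we may therefore assume that $\sigma$ and $w$ are bounded, $w$ has bounded support, and $\int w=1$. As in~\cite{Kre}, we discretize $w$ with a ratio adapted to the kernel. Put $D=2(2\theta)^q$, $x_{-1}=-\infty$, and, for $k\ge0$,
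\begin{equation*}
 x_k=\max\{x\in X:W(x)\ge D^{-k}\},\qquad
 t_k(y)=D^{-k}V(y,x_k),\qquad
 R_k(y)=\sum_{l\ge k}t_l(y).
\end{equation*}
The sequence $(x_k)_{k\ge0}$ is bounded, so $R_k(y)<\infty$. The intervals $(x_{k-1},x_k]$, some of which may be empty, carry all the mass of $w$, and $\int_{x_{k-1}}^{x_k}w\le D^{1-k}$. Hence
\begin{equation}\label{E:A}
 A\le D^\alpha\sum_{k\ge0}\sup_{y\le x_k}s(y)^\alpha t_k(y)R_k(y)^{\alpha-1}.
\end{equation}
Also $\sum_{k:\,x_k\ge x}D^{-k}\le2W(x)$ for every $x$. Integrating over level sets, we deduce that
\begin{equation}\label{E:sample}
 \sum_{k\ge0}D^{-k}h(x_k)\le2\int hw\quad\text{for every nondecreasing $h\ge0$}.
\end{equation}
For $y\le x_k$ and $l>k$, regularity gives $t_l(y)\le\frac12t_{l-1}(y)+\frac D2t_l(x_{l-1})$. Summing over $l$ and absorbing $\frac12R_k(y)$, we get
\begin{equation}\label{E:R}
 R_k(y)\le D\Big(t_k(y)+\sum_{l>k}t_l(x_{l-1})\Big)\quad\text{for $y\le x_k$}.
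\end{equation}

For any sequence $\mathbf z=(z_k)_{k\ge0}$ in $X$, we claim that
\begin{equation}\label{E:m}
 \big\|(2^jm_j(\mathbf z))_{j\in\Z}\big\|_{\ell^\alpha}\le4M^q,
 \qquad\text{where}\quad m_j(\mathbf z)=\sum_{k:\,s(z_k)\ge2^j}t_k(z_k).
\end{equation}
It suffices to prove this with $k$ restricted to a finite set. Let $N_j=\{k:2^j\le s(z_k)<2^{j+1}\}$ and $n_j=\sum_{k\in N_j}t_k(z_k)$. For nonempty $N_j$, put $\eta_j=\min_{k\in N_j}z_k$ and take any $a_j>0$. Applying~\eqref{E:sample} to $h=\max_j2^ja_jV(\eta_j,\cdot)$ and~\eqref{E:test} to $h^{1/q}$, we find that
\begin{equation*}
 \sum_ja_j2^jn_j\le\sum_{k\ge0}D^{-k}h(x_k)\le2M^q\Big(\sum_ja_j^{p/q}\Big)^{\frac qp}.
\end{equation*}
By duality, $\|(2^jn_j)\|_{\ell^\alpha}\le2M^q$. Since $2^jm_j(\mathbf z)=\sum_{i\ge0}2^{-i}\,2^{j+i}n_{j+i}$, the triangle inequality gives~\eqref{E:m}.

Now let $\mathbf y=(y_k)_{k\ge0}$ be any sequence with $y_k\le x_k$. Put $z_0=x_0$, $z_l=x_{l-1}$ for $l\ge1$, and $\mu_j=m_j(\mathbf y)+m_j(\mathbf z)$. If $2^j\le s(y_k)<2^{j+1}$, then $s(z_l)\ge2^j$ for all $l>k$, and~\eqref{E:R} gives $R_k(y_k)\le D\mu_j$. Grouping the indices $k$ according to $j$ and using~\eqref{E:m}, we obtain
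\begin{equation*}
 \sum_{k\ge0}s(y_k)^\alpha t_k(y_k)R_k(y_k)^{\alpha-1}
 \le\sum_j2^{(j+1)\alpha}\mu_j(D\mu_j)^{\alpha-1}\lesssim M^r.
\end{equation*}
Taking the supremum over $\mathbf y$ and using~\eqref{E:A}, we conclude that $A\lesssim M^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hardy}]
The function $\kappa$ is nondecreasing. H\"older's inequality and its converse give
\begin{equation}\label{E:kappa}
 \kappa(x)^{-p}=\inf\Big\{\int f^pv:\ f\in\MM,\ H_Uf(x)\ge1\Big\}.
\end{equation}
If $f_j$ nearly attains this infimum at $y_j$, then $f=\max_jb_jf_j$ satisfies $H_Uf\ge\max_jb_j\chi_{[y_j,\infty)}$. As in the proof of Theorem~\ref{T:main}, this gives $M(\mathbf 1,\kappa)\le C$. Moreover, $M(U,\sigma)\le C_1\le C$, because $S_Uf\le H_Uf$.

Conversely, let $f$ be bounded with bounded support, and apply Lemma~\ref{L:H} with $K=U$. Since $\delta_k\le S_Uf(x_k)$,
\begin{equation*}
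 (H_Uf)_P\le4\theta^2\Big(\max_k\gamma_k\chi_{[x_k,\infty)}+S_Uf\Big).
\end{equation*}
By~\eqref{E:kappa}, $\gamma_k^p\kappa(x_k)^{-p}\le\int_{x_{k-1}}^{x_k}f^pv$. Together with Theorem~\ref{T:main}, this yields
\begin{equation*}
 \|(H_Uf)_P\|\lesssim\big(M(\mathbf 1,\kappa)+M(U,\sigma)\big)\Big(\int f^pv\Big)^{\frac1p}.
\end{equation*}
Monotone convergence, first in $P$ and then in $f$, finishes the proof.
\end{proof}

\end{document}
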